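\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{rem}[definition]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\hfill$\Diamond$\end{rem}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:}~}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{\bf QUANTUM SPACE FORMS AND\\ QUOTIENTS OF QUANTUM SPHERES}
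\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We show that an action of a compact group on the quantum sphere $S^N_q$ is determined up to conjugacy by its effect on the spectrum if and only if it is free on the infinite dimensional irreducible representations, and that in this case it is linear. In particular, there are no fake quantum real projective spaces or lens spaces. We classify all actions of finite groups on the non-standard Podle\'s spheres and compute the $K$-theory of all quotients. For $N\geq3$, we prove that even the involutions of $S^N_q$ admit no classification by countable structures.

\section{Introduction}

Every involution of the two-sphere is conjugate to an orthogonal one \cite{ck}. Thus the disc, the real projective plane and the sphere itself are the only $\Z_2$-quotients of $S^2$. In higher dimensions even free actions of cyclic groups need not be linear, and their orbit spaces include the fake projective and lens spaces of surgery theory \cite{lm,wall}. Hajac, Matthes and Szyma\'nski \cite{hms} carried the two-dimensional constructions over to the Podle\'s spheres. From a reflection $r_1$ and an antipodal map $r_2$ they obtained the extensions
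\begin{equation}
0\to\K\to C(D_q)\to C(S^1)\to0,\qquad
0\to\K\to C(\R P^2_q)\to C(S^1)\to0 .
\end{equation}
They proved that the quantum disc $D_q$ is a non-Galois quotient, and that $K_0(C(\R P^2_q))\cong\Z\oplus\Z_2$ and $K_1(C(\R P^2_q))=0$.

Our purpose is to pass from these two involutions to arbitrary actions, and from dimension two to all dimensions. We obtain three results.
\begin{itemize}
\item An action of a compact group on $S^N_q$ that is free on the infinite dimensional irreducible representations is conjugate to a linear action. For every other action, there are infinitely many pairwise non-conjugate non-linear actions with the same effect on the spectrum (Theorem~\ref{main}).
\item For $N=2$, we classify all actions of finite groups. Every quotient has $K_1=0$ and $K_0\cong\Z^s$ or $\Z^s\oplus\Z_2$, and the two quotients of \cite{hms} are the only ones with $s=1$ (Theorem~\ref{two} and Corollary~\ref{rank}).
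\item For $N\geq3$, the involutions of $S^N_q$ cannot be classified by countable structures, such as $K$-groups or graphs (Theorem~\ref{wild}).
\end{itemize}

Quantum two-spheres are due to Podle\'s \cite{pod}, and the odd-dimensional ones to Vaksman and Soibelman \cite{vs}. Hong and Szyma\'nski described quantum spheres by means of the quantum double suspension, extended both constructions of \cite{hms} to higher dimensions, and introduced quantum lens spaces \cite{hs02,hs03,hs08}. Later work on such quotients includes weighted lens spaces \cite{bs}, the isomorphism problem \cite{errs}, its circle-equivariant version \cite{ez}, and cell decompositions \cite{got}. All these papers start from a linear action, and we know of no earlier result that says which actions are linear. (The polynomial algebras behave differently: Kr\"ahmer \cite{kra} proved the non-isomorphism conjecture of \cite{hms}.) On the side of operator theory, automorphisms of the Toeplitz algebra were studied in \cite{mx}. An equivariant version of the Brown--Douglas--Fillmore theory \cite{bdf} was introduced in \cite{ls}, and our Section~5 is in its spirit.

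In Section~2, we describe automorphisms of quantum spheres and decide which actions of finite groups are Galois. Section~3 shows that the automorphisms of a quantum ball that fix its boundary form a path-connected group. This is the key to the rigidity theorem, which is proved in Section~4 together with its converse. Sections~5 and~6 treat the cases $N=2$ and $N\geq3$, respectively.

We work only with $C^*$-algebras, and make no claims about conjugacy of actions on polynomial algebras. An action on a quantum space means a point-norm continuous action on its $C^*$-algebra, and the quotient is given by the fixed-point subalgebra. Two actions $\alpha,\beta$ of $G$ are conjugate if $\Theta\alpha_g=\beta_g\Theta$ for some automorphism $\Theta$ and all $g$. Automorphism groups carry the point-norm topology. Hilbert spaces are separable, $\K$ denotes the compact operators, and $\equiv$ means equality modulo compact operators.

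\section{Quantum spheres}

Let $\T$ be the Toeplitz algebra, generated by the shift $\Sh$ on $\ell^2(\N)$. Put $e:=1-\Sh\Sh^*$, and let $\sigma:\T\to C(S^1)$ be the symbol map, which sends $\Sh$ to the unitary generator $u$.

\begin{definition}[\cite{hs02,hs08}]
The quantum double suspension of a unital $C^*$-algebra $B$ is $\Sigma^2B:=\T\ot1+\K\ot B\subseteq\T\ot B$. For $N=2n+d$ with $d\in\{0,1\}$, the $C^*$-algebras of the quantum ball and the quantum sphere are
\[
D_n=C(B^{2n}_q):=(\Sigma^2)^n\C,\qquad A_N=C(S^N_q):=(\Sigma^2)^nC(S^d).
\]
\end{definition}

For odd $N$, this gives the $C^*$-algebras of the Vaksman--Soibelman spheres for all $0<q<1$ \cite{hs02}. For $N=2$, it gives the $C^*$-algebra of the Podle\'s spheres $S^2_{qc}$ for all $c\in(0,\infty]$ \cite{sheu,hms}. The standard sphere ($c=0$) is not considered here.

Let $\K_n$ be the algebra of compact operators on $H_n:=\ell^2(\N)^{\ot n}$. By induction, $\K_n\subseteq D_n\subseteq B(H_n)$ and $(\Sigma^2)^nB=D_n\ot1+\K_n\ot B$. Let $n\geq1$. Applying $\sigma$ to the last leg of $D_n=D_{n-1}\ot1+\K_{n-1}\ot\T$ yields an exact sequence
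\begin{equation}\label{ball}
0\lra\K_n\lra D_n\stackrel{\partial}{\lra}A_{2n-1}\lra0 .
\end{equation}
We obtain the known pullback description (cf.\ \cite{hs08,adht})
\begin{equation}
A_N=\{f\in C(S^d,D_n)\mid\partial\circ f\text{ is constant}\},\qquad A_N/C(S^d,\K_n)=A_{2n-1}.
\end{equation}
Thus the spectrum of $A_N$ is a disjoint union of {\em strata} $Y_1,\dots,Y_{n+1}$. The top stratum $Y_{n+1}=S^d$ consists of the evaluations $\mathrm{ev}_x$. For $j\leq n$, the circle $Y_j$ is the top stratum of $A_{2j-1}$. A representation in $Y_j$ has range $D_{j-1}$. Hence $Y_1$, the {\em classical circle}, consists of the characters, and all other irreducible representations are infinite dimensional. Since each $D_j$ has a character, every proper ideal of $A_N$ lies in the kernel of a character. For even $N$, we call the two points of the top stratum the hemispheres.

The ideal $C(S^d,\K_n)$ consists of the elements that are compact in every irreducible representation. Therefore an automorphism $\alpha$ of $A_N$ preserves it, and induces an automorphism $\bar\alpha$ of $A_{2n-1}$ and a homeomorphism $h$ of $S^d$. By induction, $\alpha$ preserves every stratum. The representations $\mathrm{ev}_{h(x)}\circ\alpha$ and $\mathrm{ev}_x$ are unitarily equivalent and have range $D_n$. Hence there are $\alpha_x\in\Aut(D_n)$ such that
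\begin{equation}\label{triple}
\alpha(f)(h(x))=\alpha_x(f(x)),\qquad\partial\circ\alpha_x=\bar\alpha\circ\partial .
\end{equation}
Taking constant functions $f$ shows that $x\mapsto\alpha_x$ is continuous. Conversely, a homeomorphism $h$ and a continuous family of lifts $\alpha_x$ of one automorphism $\bar\alpha$ define an automorphism of $A_N$ by (\ref{triple}).

For $t\in U(1)$, let $\gamma_t$ be the automorphism of $\T$ with $\gamma_t(\Sh)=t\Sh$. The group $O(d+1)$ acts on $C(S^d)$, and we identify $t\in U(1)$ with the element of $SO(2)$ that sends $u$ to $tu$. Then $\Lambda_N:=U(1)^n\times O(d+1)$ acts on $A_N$ by
\begin{equation}
\lambda_{(t_1,\dots,t_n,o)}:=\gamma_{t_1}\ot\dots\ot\gamma_{t_n}\ot o .
\end{equation}
In the coordinates of \cite{hs08}, this multiplies $n$ generators by the phases $t_j$ and transforms the remaining one orthogonally. An action of $G$ is {\em linear} if it equals $\lambda\circ\varphi$ for a continuous homomorphism $\varphi:G\to\Lambda_N$. Linear actions on $D_n$ are defined in the same way, using $U(1)^n$. The involutions of \cite{hms} are $r_1=\lambda_{(1,-1)}$ and $r_2=\lambda_{(-1,-1)}$.

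An action $\alpha$ of a finite group on $A$ is {\em Galois} if the map
\[
A\ot_{A^G}A\ni a\ot b\longmapsto(a\alpha_g(b))_{g\in G}\in\textstyle\bigoplus_{g\in G}A
\]
is bijective. For this, surjectivity suffices \cite[Theorem 8.3.1]{mon}. The necessity of the following condition is the argument used for $r_1$ in \cite{hms}.

\begin{prop}\label{galois}
An action of a finite group $G$ on $S^N_q$, $N\geq2$, is Galois if and only if it is free on the classical circle. In that case $G$ is cyclic.
\end{prop}
\begin{proof}
If $g\neq1$ fixes a character, then this character takes the same value on $ab$ and on $a\alpha_g(b)$ for all $a,b$. Hence the above map is not onto.

Conversely, let $P\in A_N\rtimes G$ be the average of the canonical unitaries. Surjectivity means that the ideal $\mathrm{span}\,A_NPA_N$ is the whole crossed product. As the crossed product is unital, it is enough to show that the closure $J$ of this ideal contains $1$. Let $I$ be the kernel of $A_N\to C(Y_1)$. A free action on the circle is Galois, so $J+I\rtimes G=A_N\rtimes G$. An approximate unit of $I$ therefore converges to $1$ modulo $J$, whence $I+(J\cap A_N)=A_N$. Every character kills $I$, so none kills $J\cap A_N$. Thus $1\in J$. Finally, a finite group acting freely on a circle is cyclic.
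\end{proof}

\begin{remark}
Finite quantum groups give no further Galois actions. If $\delta:A_N\to A_N\ot\mathcal H$ is a Galois coaction of a finite dimensional Hopf $C^*$-algebra and $x$ is a character, then $(x\ot\id)\circ\delta$ maps $A_N$ onto $\mathcal H$. Hence $\mathcal H$ is commutative.
\end{remark}

\section{Quantum balls}

We use Voiculescu's theorem \cite{voi} in the following form. If $M\subseteq B(H)$ is a separable unital $C^*$-algebra and $\rho$ is a unital representation of $M$ vanishing on $M\cap\K$, then there is a unitary $W$ with $WbW^*\equiv b\oplus\rho(b)$ for all $b\in M$. We also need a standard consequence of extension theory (see \cite[Chapters 15, 16, 23]{bla}).

\begin{lem}\label{ext}
Let $E$ be a separable unital type~I $C^*$-algebra that has a character, and assume that $K_0(E)$ is free. Two unital embeddings of $E$ into the Calkin algebra with the same index map $K_1(E)\to\Z$ are conjugate by a unitary operator.
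\end{lem}
\begin{proof}
The universal coefficient theorem \cite{rs} gives $\mathrm{Ext}(E)\cong\mathrm{Hom}(K_1(E),\Z)$. By Voiculescu's theorem, the two embeddings are therefore conjugate by a unitary of the Calkin algebra. Each of them absorbs an infinite multiple of a character, and so commutes with Calkin unitaries of every index. Hence the conjugating unitary can be chosen of index zero, and then it lifts to a unitary operator.
\end{proof}

If $\C\to B$ is an isomorphism in $K$-theory, then so is $\T\to\Sigma^2B$, by the five lemma. Hence $K_0(D_n)=\Z[1]$ and $K_1(D_n)=0$. The unitary $v:=1+e^{\ot(n-1)}\ot(u-1)\in A_{2n-1}$ lifts to the isometry $1+e^{\ot(n-1)}\ot(\Sh-1)$, which has index $-1$. The six-term sequence of (\ref{ball}) now gives
\begin{equation}\label{kodd}
K_0(A_{2n-1})=\Z[1]\cong\Z,\qquad K_1(A_{2n-1})=\Z[v]\cong\Z .
\end{equation}

\begin{prop}\label{lift}
An automorphism $\theta$ of $A_{2n-1}$ lifts to an automorphism of $D_n$ if and only if it preserves the orientation of $Y_n$. Homeomorphisms $h_1,\dots,h_{n+1}$ of the strata of $A_N$ come from an automorphism if and only if $h_1,\dots,h_n$ preserve orientation.
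\end{prop}
\begin{proof}
The class $[v]$ comes from the generator of $K_1(C(S^1,\K_{n-1}))$. Since $H^2(S^1,\Z)=0$, every $C(S^1)$-linear automorphism of this ideal is implemented by a unitary multiplier \cite{pr}. Hence $\theta_*[v]=\pm[v]$, where the sign is the degree of $\theta$ on $Y_n$. Automorphisms of $D_n$ are implemented by unitaries on $H_n$, so they preserve the index, and the sign must be $+$ if $\theta$ lifts. Conversely, if the sign is $+$, apply Lemma~\ref{ext} to the Busby map $\tau$ of (\ref{ball}) and to $\tau\circ\theta$. The resulting unitary normalizes $D_n$ and induces $\theta$. The second statement follows from the first and (\ref{triple}) by induction on $n$, using constant families of lifts.
\end{proof}

Let $\Aut_\partial(D_n)$ be the group of automorphisms of $D_n$ that induce the identity on $A_{2n-1}$. The next proposition plays the role of the Alexander trick. The idea of deforming a unitary of an essential commutant along an absorbed representation goes back to Paschke \cite{pas}.

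\begin{prop}\label{conn}
The group $\Aut_\partial(D_n)$ is path-connected.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the $C^*$-algebra of operators on $H_n$ that commute with $D_n$ modulo $\K_n$. The elements of $\Aut_\partial(D_n)$ are exactly the maps $\Ad U$ with $U$ a unitary of $\mathcal C$. We show that each such $U$ is a product of exponentials in $\mathcal C$. Put $E:=A_{2n-1}\ot C(S^1)$, and let $\tau_U$ be the homomorphism from $E$ to the Calkin algebra that sends $\partial(a)\ot u^k$ to the class of $aU^k$.

First we find $y=y^*\in\mathcal C$ such that $\tau_{Ue^{iy}}$ is injective. Let $M:=C^*(D_n,U)$, and let $\rho$ be a unital representation of $M$ on $H'$ with kernel $\K_n$. There is a unitary $W:H_n\to H_n\oplus(H'\ot L^2(S^1))$ with $WbW^*\equiv b\oplus(\rho(b)\ot1)$ for $b\in M$. Put $y:=W^*(0\oplus(1\ot\arg))W$, where $\arg:S^1\to[0,2\pi)$ acts by multiplication. Then $y\in\mathcal C$ and
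\[
WUe^{iy}W^*\equiv U\oplus(\rho(U)\ot u).
\]
The homomorphism $E\to\rho(M)\ot C(S^1)$ given by $\partial(a)\ot u^k\mapsto\rho(aU^k)\ot u^k$ is equivariant for rotations of the second factor. It is injective on the fixed-point algebra $A_{2n-1}$, and hence injective. Its range commutes with $1\ot L^\infty(S^1)$, so it contains no non-zero compact operator. Therefore $\tau_{Ue^{iy}}$ is injective.

Applying this to $U$ and to $1$, we get $U':=Ue^{iy}$ and $U'':=e^{iy'}$ with $\tau_{U'}$ and $\tau_{U''}$ injective. By (\ref{kodd}), $K_0(E)$ is free, and $K_1(E)$ is generated by $[v\ot1]$ and $[1\ot u]$. For both embeddings these classes have indices $-1$ and $0$. By Lemma~\ref{ext}, there is a unitary $Y$ that conjugates $\tau_{U''}$ to $\tau_{U'}$. This means that $Y\in\mathcal C$ and $U'\equiv e^{iYy'Y^*}$. Every unitary in $1+\K_n$ is of the form $e^{ik}$ with $k=k^*$ compact. Thus $U=e^{ik}e^{iYy'Y^*}e^{-iy}$ for some such $k$.
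\end{proof}

\section{Quantum space forms}

Both $r_1$ and $r_2$ exchange the two infinite dimensional irreducible representations of $A_2$. Our main theorem says that freeness of this kind is exactly what makes an action rigid.

\begin{theorem}\label{main}
Let $\alpha$ be an action of a compact group $G$ on $S^N_q$, $N\geq2$.
\begin{enumerate}
\item Some conjugate of $\alpha$ agrees on the spectrum with a linear action $\lambda\circ\varphi$.
\item If $G$ acts freely on the set of classes of infinite dimensional irreducible representations, then $\alpha$ is conjugate to $\lambda\circ\varphi$.
\item Otherwise, there are infinitely many pairwise non-conjugate actions of $G$ that agree with $\alpha$ on the spectrum and are not conjugate to any linear action.
\end{enumerate}
\end{theorem}

The second claim will be proved one stratum at a time.

\begin{prop}\label{top}
Let $n\geq1$, and let $\alpha,\beta$ be actions of a compact group $G$ on $A_N$. Assume that they induce the same action on $A_{2n-1}$ and the same free orthogonal action on the top stratum $S^d$. Then they are conjugate by an automorphism that is trivial on $A_{2n-1}$ and on $S^d$.
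\end{prop}
\begin{proof}
As in (\ref{triple}), write $\alpha_g(f)(gx)=\alpha_{g,x}(f(x))$, and similarly for $\beta$. The automorphisms $\alpha_{g,x}$ depend continuously on $(g,x)$ and satisfy $\alpha_{gg',x}=\alpha_{g,g'x}\alpha_{g',x}$. It suffices to find a continuous map $c:S^d\to\Aut_\partial(D_n)$ with
\begin{equation}\label{sec}
c(gx)=\beta_{g,x}\,c(x)\,\alpha_{g,x}^{-1},
\end{equation}
because then $\Theta(f)(x):=c(x)(f(x))$ satisfies $\Theta\alpha_g=\beta_g\Theta$. Since $\alpha$ and $\beta$ agree on $A_{2n-1}$, the formula $g(x,c):=(gx,\beta_{g,x}c\,\alpha_{g,x}^{-1})$ defines an action of $G$ on $S^d\times\Aut_\partial(D_n)$. Condition (\ref{sec}) says that the graph of $c$ is invariant.

By freeness, $G$ is a closed subgroup of $O(1)$ or of $SO(2)$. Fix $x_0\in S^d$. If $G$ is trivial, there is nothing to prove. If $G$ is transitive, take the orbit of $(x_0,\id)$ as the graph of $c$. In the remaining case, $G$ is generated by a rotation $g$ through an angle $2\pi/r$. By Proposition~\ref{conn}, we can define $c$ continuously on the fundamental arc from $x_0$ to $gx_0$ so that $c(x_0)=\id$ and $c(gx_0)=\beta_{g,x_0}\alpha_{g,x_0}^{-1}$. The translates of this path under $G$ agree at the endpoints and form the required graph.
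\end{proof}

For the third claim we need non-linear actions on the quantum disc. Let $\chi$ be a character of $G$, and let $W_\pm$ be finite dimensional unitary representations with $\dim W_+-\dim W_-=1$. Let $g\in G$ act on the standard basis of $\ell^2(\Z)$ by $\xi_k\mapsto\chi(g)^k\xi_k$. Denote by $F_+$ and $F_-$ the compressions of the bilateral shift to $H_+:=\ell^2(\Z_{\geq0})$ and $H_-:=\ell^2(\Z_{<0})$. On $(H_+\ot W_+)\oplus(H_-\ot W_-)$, put
\begin{equation}
F:=(F_+\ot1)\oplus(F_-\ot1),\qquad\T_W:=C^*(F)+\K .
\end{equation}
The operator $F$ is a partial isometry with kernel $\chi^{-1}W_-$ and cokernel $W_+$, so its index is $-1$. By Lemma~\ref{ext}, we can identify $\T_W$ with $\T$ so that $\sigma(F)=u$. The group acts on $\T_W$ by conjugation, and $g$ multiplies $F$ by $\chi(g)$. For $W_+=\C$ and $W_-=0$ this is the linear action $\gamma\circ\chi$.

Let $\Gamma\subseteq G$ be a subgroup of prime order $p$, let $R$ be its representation ring, and put $w:=[W_+]-[W_-]\in R$. Call a unital $\Gamma$-algebra $B$ {\em acyclic} if the unit map $R\to K_0^\Gamma(B)$ is bijective and $K_1^\Gamma(B)=0$.

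\begin{lem}\label{kw}
Every $D_k$ with a linear action of $\Gamma$ is acyclic. If $B$ is acyclic, then
\[
K_0^\Gamma(\T_W\ot1+\K\ot B)/R[1]\cong R/(w).
\]
\end{lem}
\begin{proof}
If $B$ is acyclic, then $\K\to\K\ot B$ is an isomorphism in equivariant $K$-theory. By the five lemma, so is the unital inclusion $\T_W\to\T_W\ot1+\K\ot B$. It remains to treat $\T_W$ itself, and to show that it is acyclic in the linear case. The first claim then follows by induction on $k$.

Let $i:R=K_0^\Gamma(\K)\to K_0^\Gamma(\T_W)$ be induced by the inclusion. Left multiplication by $F$ gives $\chi[F^*F]=[FF^*]$, that is,
\begin{equation}\label{euler}
(1-\chi)[1]=i(w).
\end{equation}
If $\chi$ is trivial on $\Gamma$, then $K_0^\Gamma(C(S^1))$ and $K_1^\Gamma(C(S^1))$ are free $R$-modules generated by $[1]$ and $[u]$, and $[u]$ has index $-w$. Hence $K_0^\Gamma(\T_W)\cong R[1]\oplus R/(w)$ with $R[1]$ free. This proves the formula, and also acyclicity when $w=1$.

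Otherwise, $\Gamma$ acts freely on $S^1$. Then $K_0^\Gamma(C(S^1))=R[1]\cong R/(1-\chi)\cong\Z$ and $K_1^\Gamma(C(S^1))=\Z[u^p]$. Let $\nu=1+\chi+\dots+\chi^{p-1}$ be the regular representation. The invariant lift $F^p$ of $u^p$ has index $-\nu w=-\nu$. Thus $K_1^\Gamma(\T_W)=0$, and
\[
0\lra R/(\nu)\stackrel{i}{\lra}K_0^\Gamma(\T_W)\lra R/(1-\chi)\lra0
\]
is exact. By (\ref{euler}), the intersection of $R[1]$ with $i(R)$ is $(1-\chi)R[1]=i(wR)$. Consequently $K_0^\Gamma(\T_W)/R[1]\cong R/(\nu,w)=R/(w)$. For $w=1$, the unit map is a surjection from $R\cong\Z^p$ onto a group of rank $p$, and is therefore bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. The group acts continuously on each stratum. On a circle, averaging the Lebesgue measure gives an invariant measure of full support without atoms. Its distribution function is an orientation-preserving homeomorphism that makes the action orthogonal. By Proposition~\ref{lift}, all these homeomorphisms come from a single automorphism of $A_N$. After conjugating by it, $G$ acts orthogonally on every stratum. By the same proposition, it acts on $Y_1,\dots,Y_n$ by rotations. This defines $\varphi$.

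2. Assume that $\alpha$ agrees with $\lambda\circ\varphi$ on the spectrum. We show by induction on $n$ that they are conjugate by an automorphism acting trivially on the spectrum. For $n=0$, the algebra is commutative and the two actions are equal. For $n\geq1$, the inductive hypothesis provides such an automorphism $\theta$ for the induced actions on $A_{2n-1}$. By Proposition~\ref{lift}, $\theta$ lifts to $D_n$. Applying the lift pointwise gives an automorphism of $A_N$ that is trivial on the spectrum. After conjugating by it, the two actions agree on $A_{2n-1}$. The top stratum consists of infinite dimensional representations, so Proposition~\ref{top} completes the step.

3. We may again assume that $\alpha$ agrees with $\lambda\circ\varphi$ on the spectrum. Let $g_0\neq1$ fix an infinite dimensional irreducible representation $\pi_0$. By the Peter--Weyl theorem, $G$ has a finite dimensional unitary representation $V$ with $V(g_0)\neq1$ and $\ker V\subseteq\ker\varphi$. All actions constructed below factor through $V(G)$, so we may assume that $V$ is faithful. The stabilizer of $\pi_0$ is then a non-trivial compact Lie group, and it contains a subgroup $\Gamma$ of prime order.

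Write $\varphi=(\chi,\varphi')$ with $\varphi':G\to\Lambda_{N-2}$. For $m\geq1$, let $W_+$ be the trivial representation of dimension $1+m\dim V$, and put $W_-:=V^{\oplus m}$. Let $\alpha^m$ be the diagonal action on
\[
A_N=\T_W\ot1+\K\ot A_{N-2},
\]
where $G$ acts on $A_{N-2}$ by $\lambda\circ\varphi'$. The spectrum of $A_N$ is the union of the classical circle and the spectrum of $A_{N-2}$. Hence $\alpha^m$ agrees with $\lambda\circ\varphi$ on the spectrum.

Let $\pi$ be any infinite dimensional irreducible representation fixed by $\Gamma$. Then $\pi=\id\ot\pi'$ for a $\Gamma$-fixed irreducible representation $\pi'$ of $A_{N-2}$. The range of $\pi'$ is some $D_k$ with a linear action of $\Gamma$. By Lemma~\ref{kw}, the group $K_0^\Gamma(\pi(A_N))/R[1]$ is isomorphic to $R/(w)$. Its order is the absolute value of the determinant of multiplication by $w$, namely
\begin{equation}\label{order}
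\prod_{g\in\Gamma}\bigl|1+m(\dim V-\mathrm{tr}\,V(g))\bigr| .
\end{equation}
For $g\neq1$, the number $\dim V-\mathrm{tr}\,V(g)$ has positive real part. So (\ref{order}) exceeds $1$ and is strictly increasing in $m$. For a linear action, the corresponding group is trivial by Lemma~\ref{kw}. A conjugacy carries $\pi_0$ to another $\Gamma$-fixed infinite dimensional irreducible representation, and it preserves this group. Thus the $\alpha^m$ are pairwise non-conjugate, and none is conjugate to a linear action.
\end{proof}

We record what the theorem says about the classical space form problem and about the two quotients of \cite{hms}.

\begin{corollary}\label{forms}
Let $N\geq2$ and $n\geq1$.
\begin{enumerate}
\item Let a non-trivial compact group $G$ act freely on the spectrum of $A_N$. If $N$ is even, then $G=\Z_2$, the action is conjugate to the antipodal one, and the quotient is $\R P^N_q$. If $N$ is odd, then $G$ is $\Z_r$ or $U(1)$, and the action is conjugate to a linear action with injective weights. For $G=\Z_r$ the quotient is a quantum lens space of \cite{hs03}.
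\item An involution of $S^{2n}_q$ that exchanges the hemispheres and is the identity on the equator $S^{2n-1}_q$ is conjugate to the reflection $\lambda_{(1,\dots,1,-1)}$. Its quotient is $B^{2n}_q$, and it is not Galois.
\item An involution of $S^2_q$ that exchanges the hemispheres is conjugate to $r_1$ or to $r_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first and third claims follow from Theorem~\ref{main}. For the first, note that $\lambda\circ\varphi$ is free on the spectrum exactly when every component of $\varphi$ is injective and the last one contains no reflection of $S^1$. The second claim follows from Propositions~\ref{top} and~\ref{galois}.
\end{proof}

\begin{remark}
The Galois property cannot replace freeness on the spectrum. Apply the third part of Theorem~\ref{main} to the involution $\lambda_{(-1,1,\dots,1)}$. By Proposition~\ref{galois}, this gives infinitely many non-conjugate, non-linear Galois involutions of $S^N_q$ for every $N\geq2$.
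\end{remark}

\section{Quantum disc and two-sphere}

In dimension two, the actions that are not rigid can be listed too. We begin with the disc. Let $G$ be a finite group, and let $\chi$ be a character of $G$ of order $r$. An action $\beta$ on $\T$ {\em lies over} $\chi$ if $\sigma(\beta_g(\Sh))=\chi(g)u$. Averaging $\Sh$ gives an element $F\in\T$ with
\begin{equation}\label{hom}
\sigma(F)=u,\qquad\beta_g(F)=\chi(g)F .
\end{equation}
Write $\beta_g=\Ad U_g$. The spaces $\ker F$ and $\ker F^*$ are invariant under $U_g$, and their dimensions differ by one. So there is exactly one choice of phase for which $U_g$ has the same determinant on both, and with this choice $g\mapsto U_g$ is multiplicative. Thus $\beta$ is implemented by a unitary representation $U$. Any other implementing representation differs from it by a character of $G$.

Choose a representative $V_\pi$ of each irreducible representation $\pi$ of $G$. Multiplication by $\chi$ splits the set of these into {\em cycles} $c$, whose lengths $l_c$ divide $r$. Fix unitaries $J_\pi:V_\pi\to V_{\chi\pi}$ such that $gJ_\pi=\chi(g)J_\pi g$ for $g\in G$. A product of $r$ consecutive $J_\pi$ is a scalar that depends only on the cycle, and we rescale the $J_\pi$ to make it $1$. By Schur's lemma,
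\begin{equation}\label{dec}
\ell^2(\N)=\bigoplus_\pi V_\pi\ot H_\pi,\qquad F=\bigoplus_\pi J_\pi\ot F_\pi,\qquad F_\pi:H_\pi\to H_{\chi\pi},
\end{equation}
where each $F_\pi$ is essentially unitary. Put $k_\pi:=\mathrm{ind}\,F_\pi$ and $k_c:=\sum_{\pi\in c}k_\pi$. Let $X_c$ be the essential spectrum of the operator $F_c:=\bigoplus_{\pi\in c}F_\pi$ on $\bigoplus_{\pi\in c}H_\pi$. It is empty exactly when this space is finite dimensional, and then we also record $m_\pi:=\dim H_\pi$ for $\pi\in c$.

The operator $F_c$ is unitarily equivalent to $\zeta F_c$ whenever $\zeta^{l_c}=1$. The restriction $M_\pi$ of $F_c^{l_c}$ to $H_\pi$ has index $k_c$ and essential spectrum $\{z^{l_c}\mid z\in X_c\}$. Since $\mathrm{ind}\,F=-1$, replacing $U$ by $\psi U$ for a character $\psi$ multiplies $\prod_\pi(\det\pi)^{k_\pi}$ by $\psi^{-1}$. From now on, we use the unique $U$ for which this product is trivial. The resulting collection $\Delta(\beta):=(k_\pi,X_c,m_\pi)$ does not depend on $F$, because $F$ is unique modulo compact operators. It is a datum in the following sense.

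\begin{definition}\label{datum}
A {\em datum} for $(G,\chi)$ consists of integers $k_\pi$, closed sets $X_c\subseteq S^1$ invariant under the $l_c$-th roots of unity, and integers $m_\pi\geq0$ given for $\pi\in c$ whenever $X_c=\emptyset$, such that:
\begin{enumerate}
\item[(i)] $\sum_\pi k_\pi\dim\pi=-1$ and $\prod_\pi(\det\pi)^{k_\pi}=1$;
\item[(ii)] $k_c=0$ if $X_c\neq S^1$, and $k_\pi=m_\pi-m_{\chi\pi}$ for $\pi\in c$ if $X_c=\emptyset$.
\end{enumerate}
\end{definition}

Let $\mathcal G_r$ be the group of orientation-preserving homeomorphisms of $S^1$ that commute with the rotation of order $r$. It acts on data by $X_c\mapsto h(X_c)$, leaving the integers unchanged.

\begin{prop}\label{disc}
Every datum comes from an action on $\T$ lying over $\chi$. Let $\beta,\beta'$ be two such actions, and let $h\in\mathcal G_r$. There is an automorphism $\Theta$ of $\T$ with $\Theta\beta_g=\beta'_g\Theta$ for all $g$ and $\sigma(\Theta(\Sh))=h$ if and only if $\Delta(\beta)=h\Delta(\beta')$.
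\end{prop}
\begin{proof}
We label a cycle of length $l$ by $j\in\Z_l$. Let a datum be given. If $X_c=\emptyset$, take spaces of dimensions $m_j$ and put $F_j=0$. Otherwise, take infinite dimensional spaces and essentially unitary operators $F_0,\dots,F_{l-2}$ of the prescribed indices. By (ii), there is an essentially unitary $M$ of index $k_c$ with essential spectrum $\{z^l\mid z\in X_c\}$. Put $F_{l-1}:=M(F_{l-2}\cdots F_0)^*$. The operator $F$ defined by (\ref{dec}) is essentially unitary and has index $-1$. By Lemma~\ref{ext}, we can identify $C^*(F)+\K$ with $\T$ so that $\sigma(F)=u$. This realizes the datum.

Next, let $(U,F)$ and $(U',F')$ belong to $\beta$ and $\beta'$. Write $h(z)=z\exp(if(z^r))$ with $f$ real and continuous. By the normalization of the $J_\pi$, the operator $F'^r$ acts on $V_\pi\ot H'_\pi$ as $1\ot F_c'^r$. Choose self-adjoint operators $y_\pi$ on $H'_\pi$ that lift $f(F_c'^r|_{H'_\pi})$ from the Calkin algebra, and put $F'':=\bigoplus_\pi J_\pi\ot F'_\pi e^{iy_\pi}$. Then $F''\in\T$, $\sigma(F'')=h$ and $\beta'_g(F'')=\chi(g)F''$. The datum read off from $(U',F'')$ is $h\Delta(\beta')$.

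If $\Theta=\Ad W$ is as in the statement, then $WFW^*\equiv F''$ and $WUW^*=\psi U'$ for a character $\psi$. The determinant normalization forces $\psi=1$. Hence $(U,F)$ and $(U',F'')$ have the same datum.

Conversely, assume that these two data agree. It suffices to find unitaries $W_j:H_j\to H'_j$ with $W_{j+1}F_j\equiv F''_jW_j$ along each cycle, since then $\Theta:=\Ad\bigl(\bigoplus_\pi1\ot W_\pi\bigr)$ has the required properties. If $X_c=\emptyset$, any unitaries will do. Otherwise, the products $M_0=F_{l-1}\cdots F_0$ and $M''_0=F''_{l-1}\cdots F''_0$ have the same essential spectrum and index. By \cite{bdf}, there is a unitary $W_0$ with $W_0M_0\equiv M''_0W_0$. For $j=0,\dots,l-2$ in turn, the essentially unitary operator $F''_jW_jF_j^*$ has index zero, so it is a compact perturbation of a unitary $W_{j+1}$. Finally,
\[
F''_{l-1}W_{l-1}\equiv M''_0W_0(F_{l-2}\cdots F_0)^*\equiv W_0F_{l-1},
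\]
which closes the cycle.
\end{proof}

Now let $G$ act on $A_2=\{(a_+,a_-)\in\T\oplus\T\mid\sigma(a_+)=\sigma(a_-)\}$. By Theorem~\ref{main}, we may assume that the action on the spectrum is given by a homomorphism $(\chi,\varepsilon):G\to U(1)\times O(1)$. This homomorphism is a conjugacy invariant, because automorphisms preserve the orientation of the classical circle, and hence rotation numbers. Put $G_0:=\ker\varepsilon$, and let $r$ and $r_0$ be the orders of $\chi$ and $\chi|_{G_0}$. The group $G_0$ acts on each hemisphere, which gives two data $\Delta_\pm$ for $(G_0,\chi|_{G_0})$. Let $s$ be the number of non-zero spaces $H_\pi$, counted on both hemispheres if $\varepsilon=1$ and on one hemisphere if $\varepsilon\neq1$.

\begin{theorem}\label{two}
The actions of a finite group $G$ on $S^2_q$ with a given pair $(\chi,\varepsilon)$ are classified as follows.
\begin{enumerate}
\item If $\varepsilon=1$, the conjugacy classes correspond bijectively to unordered pairs $\{\Delta_+,\Delta_-\}$ of data, taken modulo the simultaneous action of $\mathcal G_r$.
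\item If $\varepsilon\neq1$, every datum occurs as $\Delta_+$. Two actions are conjugate if and only if $\Delta_+\in\mathcal G_r\Delta'_+\cup\mathcal G_r\Delta'_-$.
\item In both cases, $r/r_0\in\{1,2\}$ and
\[
K_0(C(S^2_q)^G)\cong\Z^s\oplus\Z_{r/r_0},\qquad K_1(C(S^2_q)^G)=0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
A conjugating automorphism induces an element of $\mathcal G_r$ on the classical circle. Conjugation by $r_1$ exchanges $\Delta_+$ and $\Delta_-$. So it is enough to consider conjugacies that preserve the hemispheres, that is, pairs $(\Theta_+,\Theta_-)$ of automorphisms of $\T$ inducing the same $h\in\mathcal G_r$.

1. This is Proposition~\ref{disc} applied to each hemisphere.

2. The condition is necessary by Proposition~\ref{disc}. Conversely, if $\Delta_+=h\Delta'_+$, that proposition gives a $G_0$-equivariant $\Theta_+$ inducing $h$. In the notation of Proposition~\ref{top}, put $\Theta_-:=\alpha'_{g,+}\Theta_+\alpha_{g,+}^{-1}$ for $g\notin G_0$. This does not depend on $g$, and it induces $h$ because $h$ commutes with the rotation $\chi(g)$. The pair $(\Theta_+,\Theta_-)$ is $G$-equivariant.

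For existence, let $\beta$ be an action of $G_0$ lying over $\chi|_{G_0}$. Consider the functions $f:G\to\T$ such that $f(gg')=\beta_{g'}^{-1}(f(g))$ for $g'\in G_0$, and $\sigma(\gamma_{\chi(g)}f(g))$ is independent of $g$. For a fixed $g_1\notin G_0$, the map $f\mapsto(f(1),\gamma_{\chi(g_1)}f(g_1))$ identifies this algebra with $A_2$. Left translation is the required action.

3. The ratio $r/r_0$ is at most $[G:G_0]\leq2$. If $\varepsilon\neq1$, projection onto one hemisphere identifies $A_2^G$ with $\{a\in\T^{G_0}\mid\sigma(a)\in C^*(u^r)\}$. In both cases we obtain an exact sequence
\[
0\lra\textstyle\bigoplus\K(H_\pi)\lra A_2^G\lra C^*(u^r)\lra0
\]
with $s$ non-zero summands on the left. The unitary $u^r$ lifts to $F^r$, whose index on $H_\pi$ is $(r/l_c)k_c$ for $\pi\in c$. Taking determinants in $\chi^{l_c}\pi\cong\pi$ shows that $r_0/l_c$ divides $\dim\pi$. Since $\dim\pi$ is constant along cycles, Definition~\ref{datum}(i) implies that the integers $(r_0/l_c)k_c$ have no common divisor. Hence the index map $\Z\to\Z^s$ sends $1$ to $r/r_0$ times a primitive vector. It is injective, with cokernel $\Z^{s-1}\oplus\Z_{r/r_0}$. The six-term sequence gives the result.
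\end{proof}

For $r_1$ and $r_2$ we have $s=r_0=1$, so we recover the groups $\Z$ and $\Z\oplus\Z_2$ found in \cite{hms}. These groups characterize the two actions.

\begin{corollary}\label{rank}
Let a finite group $G$ act faithfully on $S^2_q$. If $K_0(C(S^2_q)^G)$ has rank one, then $G=\Z_2$ and the action is conjugate to $r_1$ or $r_2$.
\end{corollary}
\begin{proof}
If $s=1$, then $\varepsilon\neq1$ and only one $\pi$ occurs. By Definition~\ref{datum}(i), $\dim\pi=1$. So $G_0$ acts trivially on one hemisphere and, being normal, on the other. Hence $G=\Z_2$, and Corollary~\ref{forms} applies.
\end{proof}

\begin{remark}
Let $G=\Z_2$ and $\varepsilon=1$. Condition (i) says that $k_{\rm sgn}$ is even and $k_1=-1-k_{\rm sgn}$. If $\chi\neq1$, there is one cycle and $X_c=S^1$. Thus the Galois involutions of $S^2_q$ are $r_2$ and one family, indexed by unordered pairs of even integers, whose quotients have $K_0\cong\Z^4$. If $\chi=1$ and $k_{\rm sgn}=0$, then $X_{\rm sgn}$ can be any closed subset of the circle. This gives continuum many conjugacy classes of non-Galois involutions.
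\end{remark}

\section{Higher-dimensional quantum spheres}

It is natural to ask for a classification of all actions for $N\geq3$. We show that countable invariants cannot provide one. An equivalence relation on a Polish space is {\em classifiable by countable structures} if there is a Borel map assigning to each point a countable structure in a fixed countable language, so that two points are equivalent exactly when their structures are isomorphic. Hjorth proved that equality modulo $c_0$ on $\R^\N$ is not classifiable in this sense \cite[Chapter 3]{hjo}. His theory of turbulence has been applied to automorphisms of other $C^*$-algebras in \cite{klp}, and to unitary equivalence modulo compact operators in \cite{am}.

\begin{theorem}\label{wild}
For $N\geq3$, conjugacy of involutions of $S^N_q$ is not classifiable by countable structures.
\end{theorem}
\begin{proof}
Fix a dense sequence $(q_j)$ in $[0,1]$. Let $\Omega$ be the compact space of sequences $x=(x_k)_{k\geq1}$ in $[0,1]$ with $x_{2j}=q_j$, and write $x\sim y$ if $x_k-y_k\to0$. Label the odd indices by the pairs $(i,j)\in\N\times\Z$. The formula $x_{(i,j)}:=\min(1,\max(0,t_i-j))$ defines a continuous map $t\mapsto x$ from $\R^\N$ to $\Omega$, and $t-t'\in c_0$ if and only if $x\sim x'$. It therefore suffices to construct involutions $\alpha^x$, depending continuously on $x\in\Omega$, such that $\alpha^x$ and $\alpha^y$ are conjugate exactly when $x\sim y$.

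Put $B:=A_{N-2}$ and $H_B:=\ell^2(\N)\ot B$, so that $A_N=C^*(\Sh\ot1)+\K(H_B)$. Let $\omega_t$, $t\in S^1$, be the characters of $B$. Choose disjoint open arcs $O_k\subseteq S^1$, $k\geq1$. Choose positive contractions $a_k\in B$ such that the function $t\mapsto\omega_t(a_k)$ has maximum $1$ and is non-zero exactly on $O_k$. Let $E_k$ be the direct sum of $k$ copies of the Hilbert $B$-module $\overline{a_kB}$. Left multiplication by $a_k$ is a compact operator on $E_k$. Put $E:=\bigoplus_kE_k$, and define
\[
F_x:=\bigoplus_k\exp(ix_ka_k),\qquad T_x:=(\Sh\ot1)\oplus F_x,\qquad\mathcal A_x:=C^*(T_x)+\K(H_B\oplus E).
\]
The operator $U:=1\oplus(-1)$ commutes with $T_x$, so $\Ad U$ is an involution of $\mathcal A_x$.

We identify $\mathcal A_x$ with $A_N$ using Kasparov's theorems \cite{kas}. Let $B'$ be a separable $C^*$-algebra. By the absorption theorem, the bilateral shift on $\ell^2(\Z)\ot B'$ is unitarily equivalent, modulo compact operators, to its direct sum with any unitary on the standard Hilbert $B'$-module. By the stabilization theorem, the same holds for any unitary on a countably generated module. Since $\Sh$ absorbs the bilateral shift by Voiculescu's theorem, $\Sh\ot1$ has this property as well. Apply it with $B'=C(\Omega,B)$ to the unitary $(F_x)_x$ on $C(\Omega,E)$. We get a $*$-strongly continuous family of unitaries $W_x:H_B\to H_B\oplus E$ such that
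\[
b_x:=W_x(\Sh\ot1)W_x^*-T_x
\]
is compact and norm continuous in $x$. Hence $W_xA_NW_x^*=\mathcal A_x$, and $\alpha^x:=\Ad(W_x^*UW_x)$ is an involution of $A_N$. It depends continuously on $x$ on the ideal $\K(H_B)$. It does so on the remaining generator too, because
\[
\alpha^x(\Sh\ot1)=\Sh\ot1+W_x^*(Ub_xU-b_x)W_x .
\]

If $x\sim y$, then $F_x-F_y$ is compact. So $\mathcal A_x=\mathcal A_y$, and $\alpha^x$ is conjugate to $\alpha^y$.

Conversely, let $\Theta:\mathcal A_x\to\mathcal A_y$ be an isomorphism commuting with $\Ad U$. The stratum $Y_2$ consists of the representations $\pi_t$ on $\ell^2(\N)\oplus E(t)$ induced by the characters $\omega_t$. The fibre $E(t)$ has dimension $k$ for $t\in O_k$, and is zero outside the arcs. For each $t$, there is a unique $t'$ such that $\pi_t$ is unitarily equivalent to $\pi_{t'}\circ\Theta$. By irreducibility, the implementing unitary intertwines the two images of $U$ up to a sign. Only the eigenvalue $-1$ has finite multiplicity, so this unitary maps $E(t)$ onto $E(t')$. It follows that $t\in O_k$ if and only if $t'\in O_k$. Thus, for every invariant element $a$, the numbers
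\[
n_k(a):=\sup_{t\in O_k}\|\pi_t(a)|_{E(t)}\|
\]
satisfy $n_k(\Theta(a))=n_k(a)$.

Every $f\in C(S^1)$ is the image in $\mathcal A_x/\K(H_B\oplus E)$ of an invariant element $a$. The restriction of $a$ to $E$ differs from $f(F_x)$ by a compact operator, and the compressions of a compact operator to $E_k$ tend to zero in norm. Writing $Z(\xi):=\{e^{i\vartheta}\mid0\leq\vartheta\leq\xi\}$, we obtain $n_k(a)-\max_{Z(x_k)}|f|\to0$. The image of $\Theta(a)$ is $f\circ h$, for a homeomorphism $h$ of the classical circle that does not depend on $a$. Consequently,
\[
\max_{Z(x_k)}|f|-\max_{h(Z(y_k))}|f|\lra0\qquad\text{for all }f\in C(S^1).
\]
Hence $Z(\xi)=h(Z(\eta))$ for every cluster point $(\xi,\eta)$ of the sequence $(x_k,y_k)$. The even terms make each $(\eta,\eta)$ a cluster point, so $h(Z(\eta))=Z(\eta)$ for all $\eta\in[0,1]$. Therefore every cluster point satisfies $\xi=\eta$, which means that $x\sim y$.
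\end{proof}

\begin{remark}
The involutions $\alpha^x$ fix the classical circle, so they are not Galois. We have not determined for which $N\geq3$ the Galois actions alone can be classified.
\end{remark}

\end{document}
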